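\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\k{\Bbbk}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Rad{\operatorname{Rad}}
\def\supp{\operatorname{supp}}
\def\ch{\operatorname{char}}
\def\defect{\operatorname{def}}
\def\Gr{\operatorname{Gr}}
\def\bi{\mathbf i}
\newcommand{\La}{\Lambda}
\newcommand{\tw}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{maintheorem}{MAIN THEOREM}

\begin{document}
\title[Representation type of cyclotomic KLR algebras]
{Representation type of cyclotomic quiver Hecke algebras in all symmetrizable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of the cyclotomic quiver Hecke algebra $R^\La(\beta)$ for every symmetrizable Cartan matrix, every choice of parameters, every level and every characteristic. In affine type C, this adds two tame families to the existing classification.
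\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\k$ be an algebraically closed field. By Drozd's theorem \cite{D80}, a finite-dimensional $\k$-algebra is representation-finite, tame or wild, and only in the first two cases can one hope to list its indecomposable modules. As in \cite{E90}, tame algebras are understood to be representation-infinite.

The cyclotomic quiver Hecke algebras, or cyclotomic KLR algebras, $R^\La(\beta)$ come from the work of Khovanov--Lauda \cite{KL09} and Rouquier \cite{Ro08}. They are attached to a symmetrizable Cartan matrix $\mathsf A=(a_{ij})_{i,j\in I}$, a dominant integral weight $\La$, an element $\beta\in Q_+$ and polynomials $Q_{ij}$. They categorify the weight spaces of the integrable module $V(\La)$ \cite{KK12}, and they include the blocks of symmetric groups and of Ariki--Koike algebras.

Their representation type has so far been studied one Lie type at a time. Following Erdmann and Nakano \cite{EN02}, level one was treated in types $A^{(1)}_\ell$ \cite{AIP15}, $A^{(2)}_{2\ell}$ \cite{AP14}, $D^{(2)}_{\ell+1}$ \cite{AP16a} and $C^{(1)}_\ell$ \cite{AP16b,CH24}. Higher levels were treated in type $A^{(1)}_\ell$ in \cite{Ar17,ASW23}. The closest work to this article is the classification in type $C^{(1)}_\ell$ by Ariki, Hudak, Song and Wang \cite{AHSW}; see also Lin \cite{Lin}.

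In this article, $\mathsf A$, $\La$, $Q_{ij}$ and $\ch\k$ are all arbitrary. Representation type is constant on Weyl group orbits, so we may assume that $\La-\beta$ is dominant. We need some terminology to state the result.

Write $\beta=\sum k_i\alpha_i$, $m_i=\langle\alpha_i^\vee,\La\rangle$ and $c_{ij}=-a_{ij}$. Let $\Gamma(\beta)$ be the Dynkin graph on $\supp\beta$, with an extra vertex $\infty$ joined to those $i$ with $m_i>0$. Put $k_\infty=1$, $c_{i\infty}=m_i$, $Q_{i\infty}(u,y)=u^{m_i}$ and $x_\infty=0$. We call $k_i$ the \emph{coefficient} of $i$. A \emph{stem} is a path $\infty=s_0,s_1,\dots,s_h=s$, with $h\ge0$, of vertices of coefficient $1$. It defines the local algebra
$$
C=\k[x_{s_1},\dots,x_{s_h}]/\bigl(Q_{s_ls_{l-1}}(x_{s_l},x_{s_{l-1}})\mid 1\le l\le h\bigr),\qquad
r:=\dim C=\prod_l c_{s_ls_{l-1}}.
$$
We call $\beta$ a \emph{shape} if $\Gamma(\beta)$ consists of a stem and one of the following \emph{cores}, attached at $s$.

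\smallskip
\noindent\textbf{Shape O.} The core is a path $j_1,\dots,j_n$ of vertices of coefficient $1$, with $n\ge2$, and both ends are joined to $s$. In $S=C[x_1,\dots,x_n]$, set $f_0=Q_{j_1s}(x_1,x_s)$, $f_l=Q_{j_lj_{l+1}}(x_l,x_{l+1})$ for $0<l<n$, and $f_n=Q_{j_ns}(x_n,x_s)$.

\smallskip
In the other shapes, $\Gamma(\beta)$ is a tree rooted at $\infty$, and $s$ has a single child $v$. The edge from a parent $i$ to a child $j$ has the \emph{label} $(c_{ij},c_{ji})$. Edges of the core are \emph{simple}, that is, labeled $(1,1)$, unless a label is given. The symbol $*$ means any positive integer. The stem is \emph{cyclic} if $Q_{vs}(0,x_s)$ generates $\Rad C$, which holds for instance when $r=1$.

An \emph{arm} is a path $v_1,\dots,v_p$ of vertices of coefficient $2$, with $p\ge1$, followed by one of three ends.
\begin{itemize}
\item[D:] two children $q,q'$ of $v_p$, of coefficient $1$ and with labels $(1,*)$.
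\item[C:] a child $q$ of coefficient $1$, with label $(c,c')$ and $c\ge2$. This end is \emph{regular} if $c'=1$, or if $c=c'=2$ and $Q_{v_pq}(u,y)$ contains the monomial $uy$.
\item[B:] a child $q$ of coefficient $2$, with label $(1,c')$ and $c'\ge2$.
\end{itemize}

\noindent\textbf{Shapes 1D, 1C, 1B.} The core is an arm with $v_1=v$, and $c_{vs}\ge2$.

\noindent In all the remaining shapes, $c_{vs}=1$.

\noindent\textbf{Shapes 2D, 2C, 2B.} The core is an arm with $v_1=v$, together with one more child $b$ of $v$, of coefficient $1$ and with label $(1,*)$.

\noindent\textbf{Shapes 3D, 3C, 3B.} We have $k_v=2$, and an arm starts at the child $v_1$ of $v$, which has label $(e,1)$ with $e\ge2$.

\noindent\textbf{Shape V.} We have $k_v=2$, and $v$ has two children $q,q'$, of coefficient $1$ and with labels $(\ge2,*)$.

\noindent\textbf{Shape E.} The core is the graph $E_6$, $E_7$ or $E_8$ with the coefficients of the highest root, and $v$ is the vertex next to the extending node. Edges to vertices of coefficient $1$ have label $(1,*)$.

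\noindent\textbf{Shapes X1--X8.} The core is one of the following paths starting at $v$, where the coefficients are displayed.
$$
\begin{array}{ll}
\text{X1: } 2\xrightarrow{(\ge2,\ge2)}2 &
\text{X5: } 2\xrightarrow{(1,\ge3)}3\\
\text{X2: } 2\xrightarrow{(1,2)}3\to2\xrightarrow{(1,*)}1\qquad &
\text{X6: } 2\to3\xrightarrow{(1,2)}4\to2\\
\text{X3: } 2\to3\xrightarrow{(2,1)}2\xrightarrow{(1,*)}1 &
\text{X7: } 4\xrightarrow{(\ge4,1)}2\\
\text{X4: } 2\to4\xrightarrow{(3,1)}2 &
\text{X8: } 3\xrightarrow{(\ge3,1)}2\xrightarrow{(1,*)}1
\end{array}
$$

Let $L(r_0,\dots,r_n)$ be the Brauer graph algebra of a line with $n$ edges and vertex multiplicities $r_0,\dots,r_n$. For $a\ge2$, let $SD_a$ be the algebra with arrows $\sigma:1\to2$ and $\tau:2\to1$, loops $\xi$ at $1$ and $\eta$ at $2$, and relations
$$
\xi^2=0,\qquad \xi\sigma=\sigma\eta,\qquad \eta\tau=\tau\xi,\qquad \tau\sigma=\eta^a .
$$

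\begin{maintheorem}
Suppose that $\beta\neq0$ and that $\mu=\La-\beta$ is a dominant weight of $V(\La)$.
\begin{enumerate}
\item Suppose $\dim V(\La)_\mu=1$. Then $R^\La(\beta)$ is Morita equivalent to the commutative local algebra $T$ presented in \eqref{eq:tower}. Write $T=\k[[y_1,\dots,y_n]]/\mathcal J$ with $\mathcal J\subseteq(y_1,\dots,y_n)^2$. Then $R^\La(\beta)$ is representation-finite if $n=1$. It is tame if $n=2$ and the quadratic parts of the elements of $\mathcal J$ are not all multiples of the square of one linear form. It is wild otherwise.

\item Suppose $\dim V(\La)_\mu\ge2$. In the list below, $c_{vs}$ and the labels of the core take their smallest permitted values, unless the entry says otherwise.
\begin{enumerate}
\item In the following cases, $R^\La(\beta)$ is Morita equivalent to the algebra $L(r_0,\dots,r_n)$ shown, where $n=p+1$ if there is an arm and $n=2$ for X2, X3 and X4. It is representation-finite if at most one $r_l$ exceeds $1$, and tame otherwise.
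\begin{itemize}
\item[(b1)] O with any labels, if $f_0,\dots,f_n$ generate the graded maximal ideal of $S$. Here $r_l=\dim S/(f_i\mid i\ne l)$.
\item[(b2)] 1D or X2, with cyclic stem and $\ch\k\ne2$: $L(2r,\dots,2r)$.
\item[(b3)] 1B, with cyclic stem and $\ch\k\ne2$: $L(2r,\dots,2r,4r)$.
\item[(b4)] 2C or X3, with cyclic stem, if $r=1$ or $\ch\k\ne2$: $L(r,\dots,r)$.
\item[(b5)] 2C, with $r=1$ and any regular end: $L(w,\dots,w,c')$, where $w=c'(c-1)$.
\item[(b6)] 3C, with $r=1$ and any regular end: $L(2w,w,\dots,w,c')$, with the same $w$.
\item[(b7)] X4, with $r=1$: $L(1,2,2)$.
\end{itemize}
\item $R^\La(\beta)$ is representation-finite in the following case.
\begin{itemize}
\item[(z)] 2D or E, with $r=1$. The basic algebra is the zigzag algebra of the core.
\end{itemize}
\item $R^\La(\beta)$ is tame in the following cases, in all of which $r=1$.
\begin{itemize}
\item[(t1)] 1C with $p=1$, or 2B.
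\item[(t2)] 3D or V.
\item[(t3)] 3B or X1.
\item[(t4)] O with $n=2$, $c_{j_1s}=c_{j_1j_2}=1$, $c_{j_2s}=2$ and $c_{j_2j_1}=a\ge2$; or 2C with $p=1$ and $c_{bv}=a=2$; or 3C with $p=1$ and $e=a=3$. The basic algebra is $SD_a$.
\item[(t5)] $\Gamma(\beta)$ is obtained from a shape in (a) with $n=2$ and multiplicities $1,1,a$ ($a\ge1$) by attaching a path of vertices of coefficient $1$ at a core vertex $j$. Here $k_j=1$, the root $\alpha_j$ is a shortest root of the core, the last new edge has label $(1,2)$, and the other new edges are simple. The basic algebra is $SD_{2a}$.
\end{itemize}
\item $R^\La(\beta)$ is wild in all other cases.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

Part (1) is a rank condition on explicit relations rather than a list, although Proposition \ref{prop:shapes} describes the weights to which it applies. For non-dominant weights, the theorem determines the representation type, but the algebra only up to derived equivalence.

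In type $C^{(1)}_\ell$, we recover the list of \cite{AHSW} together with two more tame families (Corollary \ref{cor:C}). One of them also occurs in level one, where it is listed as wild in \cite{AP16b}.

The proof has three parts. First, every dominant weight of multiplicity at least two lies below a shape (Section 4). Second, we compute the algebra of each shape (Section 5). Third, going below a shape gives a wild algebra, except in case (t5) (Section 6).

Several ideas come from earlier work. Passing wildness down along weights is the method of \cite{EN02,ASW23,AHSW}, and Lemma \ref{lem:descent} takes the place of the quivers of dominant maximal weights used in the last two papers. Lemma \ref{lem:levi} is a form of the theory of isotypic categorifications \cite{CR08,Ro08}, made explicit by a formula in \cite{KK12}; related bases appear in \cite{HS24}. The vertex $\infty$ is borrowed from \cite{CB01}. In finite type, the combinatorics of Section 4 is close to \cite{BZ90,St98}, and zigzag algebras arise in this setting in \cite{HK01,KM19}. The tameness of (t3) is due to \cite{AIP15,AP16a}, and we deduce (t1) from it.

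\subsection*{Conventions}
Modules are finite-dimensional, and $\Hom$ includes maps of all degrees. Paths are composed from left to right. A \emph{weight} is a weight of $V(\La)$, unless another module is named. We put $\kappa_i=\langle\alpha_i^\vee,\kappa\rangle$ and $R_\kappa=R^\La(\La-\kappa)$, and $\kappa\ge\mu$ means $\kappa-\mu\in Q_+$. A letter $j\in I$ is \emph{removable} at $\mu$ if $\mu+\alpha_j$ is a weight.

\section{Preliminaries}

\subsection{Cyclotomic KLR algebra}
Let $(\alpha_i,\alpha_j)=d_ia_{ij}$ be symmetric, with $d_i$ positive integers, and let $W$ be the Weyl group. We set $Q_{ii}=0$. For $i\ne j$, the polynomial $Q_{ij}(u,y)=Q_{ji}(y,u)$ is homogeneous of degree $2d_ic_{ij}$ for $\deg u=2d_i$ and $\deg y=2d_j$, and it contains the monomial $u^{c_{ij}}$.

The quiver Hecke algebra $R(\beta)$ is generated by orthogonal idempotents $e(\bi)$ with sum $1$, indexed by the words $\bi\in I^\beta$, by commuting \emph{dots} $x_a$ which commute with all $e(\bi)$, and by elements $\psi_a$. The relations are $\psi_ae(\bi)=e(s_a\bi)\psi_a$, $\psi_a\psi_b=\psi_b\psi_a$ for $|a-b|>1$, and
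\begin{gather*}
\psi_a^2e(\bi)=Q_{i_ai_{a+1}}(x_a,x_{a+1})e(\bi),\qquad
(\psi_ax_b-x_{s_a(b)}\psi_a)e(\bi)=\delta_{i_ai_{a+1}}(\delta_{b,a+1}-\delta_{ba})e(\bi),\\
(\psi_{a+1}\psi_a\psi_{a+1}-\psi_a\psi_{a+1}\psi_a)e(\bi)=\delta_{i_ai_{a+2}}\frac{Q_{i_ai_{a+1}}(x_a,x_{a+1})-Q_{i_ai_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}e(\bi).
\end{gather*}
It is graded, with $\deg x_ae(\bi)=2d_{i_a}$. The algebra $R^\La(\beta)$ is the quotient by the relations $x_1^{m_{i_1}}e(\bi)=0$. If the Dynkin graph is a tree, we rescale the dots so that $Q_{ij}(u,y)$ is a multiple of $u^{c_{ij}}-y$ whenever $c_{ji}=1$. We ignore nonzero scalar factors of the $Q_{ij}$.

We use the following known facts.
\begin{itemize}
\item[(K1)] $R_\kappa$ has $\dim V(\La)_\kappa$ simple modules. The exact biadjoint functors $E_i,F_i$ act on the Grothendieck group of projective modules as the Chevalley generators of $V(\La)$. We have $E_iF_j\cong F_jE_i$ for $i\ne j$, and $E_iF_i\cong F_iE_i\oplus\mathrm{id}^{\oplus\kappa_i}$ on $R_\kappa$-modules if $\kappa_i\ge0$ \cite{KK12,Ka12}.
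\item[(K2)] $R_\kappa$ is symmetric, with a trace form of degree $-2\defect(\kappa)$, where $\defect(\La-\beta)=(\La,\beta)-(\beta,\beta)/2$ \cite{SVV17}. Its simple modules are self-dual \cite{KL09}, so its Gabriel quiver is symmetric. Weights have non-negative defect, and those of defect zero form the orbit $W\La$ \cite[11.4]{Kac}.
\item[(K3)] For $w\in W$, the algebras $R_\kappa$ and $R_{w\kappa}$ are derived equivalent \cite{CR08}. Hence they have the same representation type \cite{Ri89,Kr97}.
\item[(K4)] Suppose $\kappa_i\ge1$. If $R_\kappa$ is representation-infinite (resp. wild), then so is $R_{\kappa-\alpha_i}$. This follows from (K1) and \cite[Proposition 2.3]{EN02}.
\item[(K5)] If $M$ is simple and $E_i^2M=0\ne E_iM$, then $E_iM$ is simple and determines $M$ \cite[\S5.2]{CR08}.
\end{itemize}

\subsection{Some tame and wild algebras}
An algebra is wild if one of its quotients or idempotent truncations is wild.

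\begin{lemma}[{\cite{D72}, see also \cite{Rin75}}]\label{lem:drozd}
The representation type of a commutative local algebra $T\ne\k$ is given by the rule in part (1) of MAIN THEOREM.
\end{lemma}

Indeed, in the tame case $T$ is a quotient of $\k[[x,y]]/(xy)$ or of $\k[x,y]/(x^2,y^2)$. In the other case with $n=2$, it maps onto the wild algebra $\k[x,y]/(x^2,xy^2,y^3)$.

The next lemma is read off from the separated quiver.

\begin{lemma}\label{lem:sep}
An algebra is wild if some vertex of its quiver carries two loops and another arrow, or a loop and two parallel arrows. If two vertices carry loops and are joined by arrows in both directions, then the algebra is representation-infinite, and it is wild if any further arrow meets these two vertices.
\end{lemma}

\begin{lemma}\label{lem:two}
Suppose that the quiver of a basic algebra $A$ consists of $\sigma:1\to2$, $\tau:2\to1$ and loops $\zeta e_1,\zeta e_2$, where $\zeta$ is central and $\zeta\sigma,\zeta\tau\notin\Rad^3A$. Put $q_1=\sigma\tau$ and $q_2=\tau\sigma$. Then $A$ is wild if one of the following holds in $A/\Rad^3A$.
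\begin{itemize}
\item[(i)] $\zeta^2e_i\notin\k q_i$ for $i=1,2$.
\item[(ii)] $q_i\notin\k\zeta^2e_i$ for $i=1,2$.
\item[(iii)] $\zeta^2e_1$ and $q_1$ are linearly independent.
\end{itemize}
\end{lemma}
\begin{proof}
In cases (ii) and (iii), $A$ maps onto the algebras (32) and (31) of \cite[Table W]{H02}, respectively. In case (i), factor out $q_1$, $q_2$ and $\Rad^3A$. The universal cover is a commutative grid. It contains the convex subcategory with arrows $a_i\to b_i,b_{i+1}$ ($i=1,2,3$), $b_0\to c_1$, $b_1\to c_1,c_2$ and $b_2\to c_2$, whose only relation is the commutativity of the square from $a_1$ to $c_2$. Its Tits form takes the value $-2$ at $a=(4,4,2)$, $b=(2,6,6,3,1)$, $c=(4,4)$. So $A$ is wild by \cite{P91,DS85}.
\end{proof}

Let $B$ be a graded algebra and let $\chi\in B[u]$ be homogeneous and monic of degree $N$, with $\deg u>0$ and central coefficients. Let $B\{\chi,a\}$ be obtained from $B$ by adjoining, as central elements, the coefficients of monic polynomials $g,g'$ of degrees $a$ and $N-a$, subject to $gg'=\chi$. It is free of rank $\binom Na$ over $B$. If $B$ is local, then its quotient by $\Rad B$ is $H^*(\Gr(a,N);\k)$.

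\begin{lemma}\label{lem:gr}
Let $2\le a\le N-2$. Then $H^*(\Gr(a,N);\k)$ is wild if $N\ge5$. If $B$ is commutative, local and positively graded, then $B\{\chi,2\}$ with $N=4$ is wild unless $\ch\k\ne2$ and $\chi(0)$ generates $\Rad B$. In that case, with $r=\dim B$,
$$
B\{\chi,2\}\cong\k[y,y']/(yy',\,y^{4r}-y'^{2r}),
$$
where $y$ is the sum of the roots of $g$ and $\deg y'=2\deg y$.
\end{lemma}
\begin{proof}
Let $N\ge5$. If $a,N-a\ge3$, the cohomology ring needs three generators. Otherwise it is $\k[e_1,e_2]/(h_{N-1},h_N)$, and only $e_2^2$ can occur as a quadratic part. So it is wild by Lemma \ref{lem:drozd}.

Let $\chi=u^4+b_1u^3+\dots+b_4$ and $g=u^2-e_1u+e_2$. The algebra $B\{\chi,2\}$ needs three generators unless $\Rad B=(b_3,b_4)$. In that case $b_1=b_2=0$ for degree reasons, $b_3=\pm e_1(e_1^2-2e_2)$ and $b_4=e_2(e_1^2-e_2)$. Moreover, $B\{\chi,2\}$ is the quotient of $\k[e_1,e_2]$ by the relations of $B$ among $b_3$ and $b_4$. A quadratic part other than a multiple of $e_2^2$ occurs exactly when $b_3=0$ in $B$ and $\ch\k\ne2$. Then take $y=e_1$, and let $y'$ be a suitable multiple of $e_1^2-2e_2$.
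\end{proof}

The algebras $SD_a$ belong to Erdmann's semidihedral family \cite{E90}. The algebra $SD_2$ occurs in \cite{AHSW}, where its tameness is also proved by a degeneration.

\begin{lemma}\label{lem:sd}
The algebra $SD_a$ is tame.
\end{lemma}
\begin{proof}
Modulo paths of sufficiently large length, consider the relations $\xi^2=0$, $\sigma\eta=t\xi\sigma$, $\eta\tau=t\tau\xi$ and $\tau\sigma=t\eta^a$. They define $SD_a$ for $t\ne0$ and a string algebra for $t=0$. So $SD_a$ is not wild by \cite[Theorem B]{CB95}. It is representation-infinite by Lemma \ref{lem:sep}.
\end{proof}

\subsection{Brauer graph algebra}
A Brauer graph algebra is never wild. It is representation-finite exactly when it is a Brauer tree algebra, that is, when the graph is a tree with at most one multiplicity greater than $1$ \cite{Sc18}. An algebra derived equivalent to a Brauer tree algebra is again a Brauer tree algebra, with the same number of edges and the same exceptional multiplicity \cite{GR79,Ri89}.

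\section{Reduction methods}

\subsection{Descents}
A \emph{step} is a pair of weights $\kappa\to\kappa-\alpha_i$ with $\kappa_i\ge1$. It is \emph{proper} if $\kappa_i\ge2$; otherwise it is a simple reflection. A \emph{descent} is a sequence of steps.

\begin{lemma}\label{lem:descent}
Let $\mu$ be a dominant weight and let $\kappa>\mu$ be any weight. Then there is a descent from $\kappa$ to $\mu$, and its last step is proper. In particular, $\dim V(\La)_\kappa\le\dim V(\La)_\mu$, and if $R_\kappa$ is representation-infinite (resp. wild), then so is $R_\mu$.
\end{lemma}
\begin{proof}
We claim that $\kappa_j\ge1$ for some $j\in\supp(\kappa-\mu)$. Suppose not, and let $K$ be a connected component of this support. Let $\theta$ and $\theta'$ be the parts of $\kappa-\mu$ and $\La-\kappa$ supported on $K$. For $j\in K$, we have $(\alpha_j,\theta)=(\alpha_j,\kappa-\mu)\le0$, so $(\theta',\theta)\le0$. On the other hand,
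$$
(\alpha_j,\theta')=(\alpha_j,\La)-(\alpha_j,\kappa)-(\alpha_j,\La-\kappa-\theta')
$$
is a sum of three non-negative terms. Hence all these terms vanish. Thus $K$ is a connected component of $\supp(\La-\mu)$ on which $\La$ vanishes. This is impossible because $\mu$ is a weight, and the claim follows.

Induction now gives the descent. Its last step is proper because $\mu$ is dominant. The rest follows from $\mathfrak{sl}_2$-theory and (K4).
\end{proof}

\subsection{Towers}
For $j\in I$, consider the Laurent series in $u^{-1}$ over $R_\kappa$
\begin{equation}\label{eq:chi}
\chi_j(u)=\sum_{\bi}u^{m_j}\prod_{i_a\ne j}Q_{ji_a}(u,x_a)\prod_{i_a=j}(u-x_a)^{-2}\,e(\bi),
\end{equation}
scaled to have leading term $u^{\kappa_j}$. Its coefficients are central.

\begin{lemma}\label{lem:levi}
Let $P$ be a graded projective $R_\kappa$-module and $B=\End(P)$. Suppose that $E_jP=0$ for all $j$ in a subset $J\subseteq I$, and let $\theta\in Q_+$ be supported on $J$. Then $\chi_j$ acts on $P$ as a polynomial if $j\in J$ and $\kappa_j\ge1$. The endomorphism algebra of $\bigoplus_{\bi\in I^\theta}F_\bi P$ is
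$$
\bigl(B\otimes R(\theta)\bigr)\big/\bigl(\chi_{i_1}(x_1)e(\bi)\mid\bi\in I^\theta\bigr),
$$
where $\chi_j$ is read as $1$ if $\kappa_j=0$. In particular, $\End(F_j^{(a)}P)\cong B\{\chi_j,a\}$.
\end{lemma}
\begin{proof}
We may assume $P=R_\kappa e$. Decompose the endomorphism algebra by double cosets of the Young subgroup. An element from a nontrivial double coset factors through $e(\bi)R_\kappa e$ for a word $\bi$ ending in a letter of $J$, and this space is zero. So $B\otimes R(\theta)$ maps onto the endomorphism algebra.

By \cite[Theorem 5.2 and Lemma 5.5]{KK12}, $\End(F_jP)$ is free over $B$ on $1,x,\dots,x^{\kappa_j-1}$, where $x$ is the new dot, and the polynomial part of $u^l\chi_j(u)$ vanishes at $x$ for every $l\ge0$. If $\kappa_j\ge1$, it follows by induction that all negative powers of $u$ in $\chi_j$ have coefficient zero on $P$. So the stated relations hold.

Filter by the powers of the nilpotent ideal generated by the lower coefficients of the $\chi_j$. This shows that the displayed algebra has dimension at most $\dim B\cdot\dim R^{\kappa}(\theta)$, where $R^\kappa(\theta)$ is formed for the subdiagram $J$. Since $[P]$ is a highest weight vector for $J$, (K1) shows that this number is the dimension of the endomorphism algebra.

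The last assertion is the usual description of a cyclotomic nilHecke algebra as a matrix algebra over its center.
\end{proof}

A \emph{tower} is a projective module $F_{i_n}^{(a_n)}\cdots F_{i_1}^{(a_1)}\k$ in which each $F_{i_l}^{(a_l)}$ is applied to a module killed by $E_{i_l}$. Every weight carries a tower: starting from that weight, move repeatedly to the top of some $\alpha_i$-string. By Lemma \ref{lem:levi}, the endomorphism algebra $T$ of a tower is commutative, local and positively graded. It is generated by the coefficients of monic polynomials $g_l$ and $g_l'$, with $\deg g_l=a_l$, subject to
\begin{equation}\label{eq:tower}
g_l\,g_l'\prod_{l'<l,\ i_{l'}=i_l}g_{l'}^2
=u^{m_{i_l}}\prod_{l'<l,\ i_{l'}\ne i_l}\operatorname{Res}_y\bigl(g_{l'}(y),Q_{i_li_{l'}}(u,y)\bigr)\qquad(1\le l\le n),
\end{equation}
where the right-hand side is scaled to be monic in $u$.

\begin{lemma}\label{lem:cut}
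Let $j$ be a vertex of $\Gamma(\beta)$ with $k_j=1$, and let $J$ be a component of $\Gamma(\beta)\setminus\{j\}$ not containing $\infty$. Then every nonzero $e(\bi)\in R^\La(\beta)$ is equivalent to one in which the letters of $J$ come last.
\end{lemma}
\begin{proof}
Letters which are not joined by an edge may be interchanged. If a letter of $J$ preceded $j$, the first such letter could be moved to the front, and then $e(\bi)=0$. So all letters of $J$ follow $j$, and they may be moved to the end.
\end{proof}

\subsection{Chains}
Let $P$ be a tower of weight $\kappa$, and put $B=\End(P)$. A \emph{chain over $P$} is an induced path $j_1,\dots,j_n$ in the Dynkin graph, with $n\ge2$, such that $E_{j_l}P=0$ for all $l$, $\kappa_{j_1},\kappa_{j_n}\ge1$, and $\kappa_{j_l}=0$ for $1<l<n$. In $S=B[x_1,\dots,x_n]$, put
$$
f_0=\chi_{j_1}(x_1),\qquad f_l=Q_{j_lj_{l+1}}(x_l,x_{l+1})\quad(0<l<n),\qquad f_n=\chi_{j_n}(x_n).
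$$
Let $\bar S=S/(f_0,\dots,f_n)$. Let $P_l$ be obtained from $P$ by applying the functors $F$ along the word $j_1\cdots j_{l-1}j_n\cdots j_{l+1}j_l$, and put $A=\End(P_1\oplus\dots\oplus P_n)$.

\begin{lemma}\label{lem:chain}
If $\bar S=\k$, then $A\cong L(r_0,\dots,r_n)$ with $r_l=\dim S/(f_i\mid i\ne l)$. If $\bar S\ne\k$, then $A$ is wild, with one exception up to reversing the chain:
$$
n=2,\quad B=\k,\quad \kappa_{j_1}=c_{j_1j_2}=1,\quad \kappa_{j_2}=2,\quad c_{j_2j_1}=a\ge2 .
$$
In the exceptional case, $A\cong SD_a$.
\end{lemma}
\begin{proof}
Each $P_l$ is a tower, with
$$
C_l:=\End(P_l)=S/(f_{l-1}f_l,\ f_i\mid i\ne l-1,l).
$$
The letters of the chain are distinct, so by Lemma \ref{lem:levi} each $\Hom(P_l,P_{l'})$ is generated over $S$ by one diagram. If $|l-l'|\ge2$, this diagram factors through a word beginning with an interior letter, so it is zero. The generators $\sigma_l,\tau_l$ between $P_l$ and $P_{l+1}$ have both products equal to $f_l$, and they are killed by every $f_i$ with $i\ne l$. Any $n$ of the $f_i$ form a regular sequence. Hence $S\sigma_l\cong f_lC_l\cong S/(f_i\mid i\ne l)$.

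If $\bar S=\k$, then $C_l$ is generated by $f_{l-1}$ and $f_l$, their product is zero, and both $f_{l-1}^{r_{l-1}}$ and $f_l^{r_l}$ span the socle. This is the presentation of $L(r_0,\dots,r_n)$.

Suppose $\bar S\ne\k$. The quotient $A/(f_0,\dots,f_n)$ is the tensor product of $\bar S$ and the radical square zero algebra with arrows $\sigma_l,\tau_l$. So every vertex has a loop. If $A$ is not wild, then Lemma \ref{lem:sep} gives $n=2$ and the quiver of Lemma \ref{lem:two}.

We have $C_1=B_1[x_1]/(f_0f_1)$ with $B_1=B[x_2]/(f_2)$, and $f_0f_1$ has no linear term. So $C_1$ needs two generators if $B_1\ne\k$, and similarly for $C_2$. If both need two generators, then Lemma \ref{lem:two}(ii) applies. We may therefore assume $B=\k$ and $f_0=x_1$.

Put $m=\kappa_{j_2}$ and $a=c_{j_2j_1}$. Then $\bar S=\k[x_2]/(x_2^m,x_2^a)$, so $m,a\ge2$. By Lemma \ref{lem:drozd}, the algebra $C_1=\k[x_1,x_2]/(x_1f_1,x_2^m)$ is wild unless $c_{j_1j_2}=1$ and $m=2$. In that case, the loops $x_2e_1$ and $x_2e_2$ give $A\cong SD_a$.
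\end{proof}

\section{Shapes and proof of the first part of the main theorem}

If $\dim V(\La)_\mu=1$, then a tower of weight $\mu$ is the only indecomposable projective $R_\mu$-module. So part (1) of MAIN THEOREM follows from \eqref{eq:tower} and Lemma \ref{lem:drozd}. We now show that every other dominant weight lies below a shape.

Suppose that $\Gamma(\beta)$ is a tree. Write $i^-$ for the parent of $i$. Dominance of $\La-\beta$ means
\begin{equation}\label{eq:dom}
2k_i\le\sum_{j\text{ joined to }i}c_{ij}k_j\qquad(i\ne\infty).
\end{equation}
Let $k_i\ge2$. Walk down from $i$ as long as the current vertex has exactly one child, and that child has coefficient at least $2$ and a simple edge. Suppose that $\beta$ contains no arm starting at $i$, where the coefficients of $\beta$ may exceed those of the arm. Then the walk stops at a leaf, or at a vertex whose only child has coefficient $1$ and label $(1,*)$. We then call $i$ \emph{tapering}. By \eqref{eq:dom}, the coefficients along this path are convex, so they strictly decrease.

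\begin{proposition}\label{prop:shapes}
Let $\mu=\La-\beta$ be a dominant weight, and suppose that no shape $\gamma$ satisfies $\gamma\le\beta$. Then $\dim V(\La)_\mu=1$ and $\Gamma(\beta)$ is a tree. Moreover, each vertex $v$ with $k_v\ge2$ and $k_{v^-}=1$ satisfies one of the following.
\begin{itemize}
\item[(a)] $c_{vv^-}\ge2$ and $v$ is tapering.
\item[(b)] $c_{vv^-}=1$, and there is a path $v=v_1,\dots,v_p,q$ in which each vertex is the only child of the previous one, all edges but the last are simple, $k_q=1$ and $c_{v_pq}\ge3$.
\end{itemize}
\end{proposition}
\begin{proof}
A minimal connected induced subgraph containing $\infty$ and a cycle is the graph of a shape O. So $\Gamma(\beta)$ is a tree. Any path from $\infty$, taken with coefficients $1$, may serve as a stem. If $c_{vv^-}\ge2$, then $v$ is tapering because the shapes 1D, 1C and 1B are absent.

Let $c_{vv^-}=1$, and let $v_1,\dots,v_p$ be the walk down from $v$. Put $K=k_{v_p}$ and $v_0=v^-$. By \eqref{eq:dom}, we have $1=k_{v_0}<k_{v_1}<\dots<k_{v_p}$. Hence $k_{v_l}\ge l+1$, and $\sum_qc_{v_pq}k_q>K$, where $q$ runs over the children of $v_p$.

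\smallskip
\emph{Case 1: $v_p$ has at least two children.} The shapes 2D, 2C, 2B and V are absent. So there are exactly two children $a$ and $b$, with labels $(1,*)$. Each of them either has coefficient $1$, or has a simple edge and is tapering.

Thus three branches leave $v_p$. One goes up to $v_0$ and has length $p$. The other two, of lengths $l_a\ge l_b$, go down to a leaf or to the first vertex of coefficient $1$. Extend each branch by a final coefficient $0$. The coefficients along each branch are then convex. So the first drops $\delta_0=K-k_{v_{p-1}}$, $\delta_a=K-k_a$ and $\delta_b=K-k_b$ satisfy
$$
\delta_0\ge\frac{K-1}{p}\ge\frac K{p+1},\qquad
\delta_a\ge\frac K{l_a+1},\qquad \delta_b\ge\frac K{l_b+1},\qquad \delta_0+\delta_a+\delta_b\le K .
$$
In particular $p\ge2$. If $l_b\ge2$, then $\beta$ dominates the shape $E_6$.

If $l_b=1$, then $\delta_0+\delta_a\le K/2$. Hence $p\ge3$, $l_a\ge2$ and $k_b\ge\delta_0+\delta_a\ge2$. For $l_a\ge3$, we find the shape $E_7$. For $l_a=2$, we get $\delta_0\le K/6$, so $p\ge5$ and $K\ge6$. Then $k_b\ge3$ and $k_a\ge K/2+1\ge4$, and the child of $a$ has coefficient at least $2k_a-K\ge2$. This gives the shape $E_8$. So Case 1 does not occur.

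\smallskip
\emph{Case 2: $v_p$ has one child $q$.} Its label $(c,c')$ satisfies $ck_q>K$. The edge is not simple, since otherwise the walk would continue. If $q$ is tapering, we write $q^+$ for its child, and we set $k_{q^+}=0$ if it has none.

Suppose $c=1$. Then $k_q>K$, and $c'=2$ since X5 is absent. The vertex $q$ is tapering since 1D, 1C and 1B are absent. From $2k_q\le2K+k_{q^+}$ we get $k_{q^+}\ge2$. If $p\ge2$, we find X6. If $p=1$, then $q^+$ is a leaf since X2 is absent. But then $2k_{q^+}\le k_q$ and $2K\le1+k_q$ give $k_q\le2$, a contradiction.

Suppose $c\ge2$ and $k_q\ge2$. Then $c'=1$ since X1 is absent, and $q$ is tapering since 3D, 3C and 3B are absent. From $2k_q\le K+k_{q^+}$ we get $K>k_q$.
\begin{itemize}
\item Let $q$ have a child. If $c\ge3$, we find X8. If $c=2$ and $p\ge2$, we find X3. If $c=2$ and $p=1$, then $2K\le1+2k_q$ contradicts $K>k_q$.
\item Let $q$ be a leaf. Then $K\ge2k_q\ge4$, so $c\ge3$. If $c\ge4$, we find X7. If $c=3$ and $p\ge2$, we find X4. If $c=3$ and $p=1$, then $4k_q\le2K\le1+3k_q$, which is impossible.
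\end{itemize}
Hence $k_q=1$ and $c>K\ge2$, which is (b).

\smallskip
Finally, we compute the multiplicity. By Lemma \ref{lem:cut}, we may cut the tree at the vertices of coefficient $1$. It is enough to show that each piece, with top vertex $v$, has multiplicity one in $V(c_{vv^-}\La_v)$. This is clear for a single vertex. In case (a), the last letter either has a simple edge or occurs only once, so the Serre relations involved are those of type A. The weight space is then that of a symmetric power of the vector representation. In case (b), every nonzero word begins with $v_1\cdots v_pq$, and what remains is again a weight space of a symmetric power in type A.
\end{proof}

\section{Proof of the second part--shapes}

In this section, $\beta$ is a shape. By \eqref{eq:dom}, $\mu=\La-\beta$ is dominant. Let $P_0$ be the tower along the stem, so that $\End(P_0)=C$. For a word, we write
$$
\tw{i_1i_2^{(2)}\cdots}=\cdots F_{i_2}^{(2)}F_{i_1}P_0 .
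$$
Put $m=c_{vs}$ and $\chi=Q_{vs}(u,x_s)$. If $m=1$, we write $\chi=u-z$. We number the arm by $1,\dots,p$, and we set $\pi=12\cdots p$ and $\pi'=12\cdots(p-1)$. The vertices of X1--X8 are numbered $1,2,\dots$ from $v$.

Two routine checks are used throughout. The polynomials $\chi_j$ are read off from \eqref{eq:chi}. Each vanishing $E_jP=0$, and each list of removable letters, is verified by applying simple reflections until a coefficient becomes negative or the support becomes disconnected from $\infty$.

By inspection, no shape listed in MAIN THEOREM properly dominates another shape. So for a listed shape, Proposition \ref{prop:shapes} shows that all weights above $\mu$ have multiplicity one. For each removable letter $j$, let $Y_j$ be the indecomposable projective $R_{\mu+\alpha_j}$-module. Then
\begin{equation}\label{eq:full}
\text{every indecomposable projective $R_\mu$-module is a summand of some $F_jY_j$.}
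\end{equation}

Our treatment of 1D and 1C uses only that $\End(P_0)$ is the algebra of a tower and that $\chi$ is monic of degree $m\ge2$. So it applies equally with another tower in place of $P_0$.

\subsection{The shapes O, 1D, X2, 2C, 3C, X3 and X4}
In each case we apply Lemma \ref{lem:chain}. The removable letters are those of the chain, apart from one extra letter in 1D and X2. By \eqref{eq:full}, the algebra of the chain is therefore the basic algebra whenever the shape is on the list.

\smallskip\noindent\textbf{O.} The core is a chain over $P_0$. This gives (b1) and the first case of (t4).

\smallskip\noindent\textbf{1D.} Take the chain $1,\dots,p,q$ over $\tw{\pi q'}$, and let $x$ be the first dot of color $1$. The end polynomials are $\chi(u)/(u-x)$ and $Q_{qp}(u,x)$, and
$$
\bar S=C[x,y,y']\big/\bigl(\chi(x),\ \tfrac{d\chi}{du}(x),\ y^{c_{qp}}-x,\ y'^{\,c_{q'p}}-x\bigr).
$$
This is $\k$ exactly when $m=2$, $\ch\k\ne2$, both end edges are simple and the stem is cyclic. All multiplicities are then $2r$. Otherwise the algebra is wild, because $\End\tw{\pi q'}\ne\k$. The letter $q'$ is also removable, but it gives no new projective module, since $F_qF_{q'}\cong F_{q'}F_q$.

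\smallskip\noindent\textbf{X2.} The tower $\tw{12^{(2)}1}$ has endomorphism algebra $C$. On it, $\chi_3=u^2-z$ and $\chi_2=\chi_4=1$. What remains is $\alpha_2+2\alpha_3+\alpha_4$, which is the shape 1D with $p=1$. The letter $1$ is not removable, so we obtain (b2).

\smallskip\noindent\textbf{2C.} Take the chain $b,1,\dots,p$ over $\tw{\pi q}$. Put $Q=Q_{pq}$, and let $y$ be the dot of color $q$. The end polynomials are $u^{c_{b1}}-z$ and $Q(u,y)/(u-z)$, and
$$
\bar S=C[x,y]\big/\bigl(x^{c_{b1}}-z,\ Q(z,y),\ \partial_uQ(z,y)\bigr).
$$
For $\bar S=\k$ we need $c_{b1}=1$. If $c'=1$, then $\bar S=C/(cz^{c-1})$. If $c'\ge2$, then $Q$ has no linear term. So $\bar S=\k$ requires $C=\k$ and a monomial $uy$ in $Q$, which by homogeneity forces $c=c'=2$. This gives (b4) and (b5). The exceptional case of Lemma \ref{lem:chain} is the second case of (t4).

\smallskip\noindent\textbf{3C.} Take the chain $v,1,\dots,p$ over $\tw{v\pi q}$. The end polynomials are $(u^e-z^e)/(u-z)$ and $Q(u,y)/(u-z^e)$, and
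$$
\bar S=C[u,y]\big/\bigl((u^e-z^e)/(u-z),\ Q(z^e,y),\ \partial_uQ(z^e,y)\bigr).
$$
This is $\k$ exactly when $e=2$, $C=\k$ and the end is regular, which is (b6). The exceptional case is the third case of (t4).

\smallskip\noindent\textbf{X3.} Take the chain $1,2$ over $\tw{123423}$. The end polynomials are $u+z$ and $u-z$, and $\bar S=C[y]/(y^{c_{43}}-z^2,\,2z)$. This gives (b4).

\smallskip\noindent\textbf{X4.} Take the chain $1,2$ over $\tw{1232^{(2)}3}$. The end polynomials are $u^2+zu+z^2$ and $u-z$, and $\bar S=C/(3z^2)$. This gives (b7). The exceptional case does not occur for X3 or X4.

\subsection{The remaining wild cases}
We show that the other shapes are wild unless they are listed. The shape 1B is left to Subsection 5.4.

\smallskip\noindent\textbf{1C with $p\ge2$.} Take the chain $1,\dots,p$ over $\tw{\pi q}$. Modulo $\Rad C$ and the dot of color $q$, the ring $\bar S$ becomes
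$$
\k[x,u]\Big/\Bigl(x^m,\ x^c,\ \frac{u^m-x^m}{u-x},\ \frac{u^c-x^c}{u-x}\Bigr).
$$
The only possible linear term is $u+x$, so $\bar S\ne\k$. Since $\End\tw{\pi q}\ne\k$, the algebra is wild.

\smallskip\noindent\textbf{X6.} Over the tower $\tw{123^{(2)}21}$, the remainder $2\alpha_4+2\alpha_3+\alpha_2$ is the shape 1C with $p=2$. So X6 is wild.

\smallskip\noindent\textbf{1C with $p=1$.} Put $B=\End\tw{1q}=C[x,y]/(\chi(x),Q_{1q}(x,y))$. Then
$$
\End\tw{1q1}=B[u]\Big/\Bigl(\frac{\chi(u)}{u-x}\cdot\frac{Q_{1q}(u,y)}{u-x}\Bigr).
$$
The new relation has no linear term. So if the algebra is not wild, then $B$ has one generator. This forces $c'=1$ and $B=\k[x]/(x^{mr})$. The quadratic part of the new relation is zero unless $m=c=2$, in which case it is $(u+x)^2$. By Lemma \ref{lem:drozd}, we must have $m=c=2$ and $r=1$. Then $\End\tw{1q1}=\k[x,u]/(x^2,(u+x)^2)$, which is representation-infinite.

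\smallskip\noindent\textbf{2B and 3B.} Consider the towers $\tw{\pi b\pi'}$ and $\tw{v\pi v\pi'}$, respectively. Their endomorphism algebras are
\begin{equation}\label{eq:bases}
C[x]/(x^{c_{b1}}-z)\qquad\text{and}\qquad C[x]\big/\bigl((x^e-z^e)/(x-z)\bigr).
\end{equation}
Over either tower, the remainder $2\alpha_q+\alpha_p$ is the shape 1C with $p=1$ and $m=c'$. So a non-wild algebra has $c'=2$, $r=1$, and $c_{b1}=1$ or $e=2$, respectively.

\smallskip\noindent\textbf{X1.} Let the label be $(c,c')$, and put $Q=Q_{12}$. The algebra $\End\tw{1212}$ is generated over $C$ by $y,x,y'$, with relations
$$
Q(z,y),\qquad \frac{Q(x,y)}{x-z},\qquad \frac{Q(z,y')}{y'-y}\cdot\frac{Q(x,y')}{y'-y}.
$$
The first and third relations have no linear term. If the algebra is not wild, then $C=\k$ and the second relation has a linear term. This forces $c=2$. After eliminating $x$, we are left with relations of degrees $c'$ and $2c'-2$ in $y,y'$. So $c'=2$.

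\smallskip\noindent\textbf{3D.} Take the chain $q,p,q'$ over $\tw{v\pi v\pi'}$. Here $\bar S$ is obtained from the second algebra in \eqref{eq:bases} by adjoining a $c_{qp}$-th root and a $c_{q'p}$-th root of $z^e$. As $n=3$, the algebra is wild unless $r=1$, $e=2$ and $c_{qp}=c_{q'p}=1$.

\smallskip\noindent\textbf{V.} Put $P_v=\tw{vqq'v}$, $P_{q'}=\tw{vqvq'}$ and $P_q=\tw{vq'vq}$. The first two modules form the chain $v,q'$ over $\tw{vq}$, and symmetrically for $P_v$ and $P_q$. We have $\Hom(P_q,P_{q'})=0$, because $\mu+\alpha_q+\alpha_{q'}$ is not a weight. The last dot of $P_v$ is a loop of the quiver, since $c_{vq},c_{vq'}\ge2$. For the first chain,
$$
\bar S=C[y,u,y']\big/\bigl(Q_{vq}(z,y),\ Q_{vq}(u,y)/(u-z),\ Q_{vq'}(z,y'),\ Q_{vq'}(u,y')\bigr).
$$
If $\bar S\ne\k$, then $P_{q'}$ also carries a loop, and the algebra is wild by Lemma \ref{lem:sep}. The linear part of the first relation lies in $\k y$, and those of the last two lie in $\k y'$. So $\bar S=\k$ forces $C=\k$, $c_{qv}=c_{q'v}=1$ and $c_{vq}=2$. By symmetry, $c_{vq'}=2$.

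\smallskip\noindent\textbf{2D and E.} Let $Z$ be the algebra with $r=1$ and all edges simple. We show below that it is Morita equivalent to the zigzag algebra of the core. With simple edges and any stem, shifting all dots by $z$ identifies our algebra with $C\otimes Z$. By the defining relations, a label $(1,c')$ at a leaf of coefficient $1$ only adjoins a $c'$-th root of the dot of that color, which is central. So unless $r=1$ and all edges are simple, there is a quotient $(Z/\Rad^2Z)\otimes\k[\epsilon]/(\epsilon^2)$. This is wild by Lemma \ref{lem:sep}.

\smallskip\noindent\textbf{X5, X7 and X8.} Let $c$ denote the large entry of the first label. We work modulo $\Rad C$, and for X8 also modulo the dot of color $3$. The following towers have the endomorphism algebras shown.
$$
\begin{array}{llll}
\text{X5:}&\tw{12^{(2)}12},& \k\{u^{c},2\}[u]/(g'^2),& c\ge3,\\
\text{X7:}&\tw{121^{(2)}21},& \k\{u^{c-1},2\}[u]/(ug'^2),& c\ge4,\\
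\text{X8:}&\tw{121321},& \k\{u^{c-1},1\}[u]/(ug'^2),& c\ge3.
\end{array}
$$
Each of these either needs three generators, or needs two and has at most one quadratic relation, which is a square. So they are wild by Lemma \ref{lem:drozd}.

\subsection{The cases (z), (t1), (t2) and (t3)}
Here $r=1$, so we may delete the stem and obtain the following data.
\begin{itemize}
\item In (z) and (t1), $\La=\beta$ is the highest root, in type D or E and in type B, respectively.
\item In (t2), the type is $B^{(1)}_\ell$ or $C^{(1)}_2$, with $\La=\La_v$ and $\beta=\delta$.
\item In (t3), the type is $D^{(2)}_{\ell+1}$ or $A^{(1)}_1$, with $\La=\La_v$ and $\beta=2\delta$.
\end{itemize}
Normalize $\min d_j=1$. The defect of $\mu$ is $1$ in case (z) and $2$ otherwise. We have $\mu_j=0$, except that $\mu_v=1$ in (t2) and (t3).

Every letter $j$ is removable, and $\mu+2\alpha_j$ has negative defect. So $P_j=F_jY_j$ is a tower, and $\dim\End(P_j)=(\mu_j+2)\dim\End(Y_j)$. For $i\ne j$, we have
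$$
\Hom(P_i,P_j)\cong\Hom(E_jY_i,E_iY_j).
$$
This is nonzero if $i$ and $j$ are joined, because $\mu_j<c_{ji}$ and $\mu_i<c_{ij}$. Hence $R_\mu$ is indecomposable.

In (z) and (t2), all the weights $\mu+\alpha_j$ are extremal. So $\Hom(P_i,P_j)$ is one-dimensional if $i$ and $j$ are joined, and zero for other $i\ne j$. Also $\End(P_j)=\k[x]/(x^{\mu_j+2})$. The grading then shows that $\Rad^3=0$. The quiver is the double of the core, with one loop at $v$ in case (t2). The separated quiver is two copies of the core in case (z), and is of type $\widetilde D$ in case (t2). As $R_\mu$ is symmetric, it is representation-finite in case (z) and tame in case (t2).

In (t1) and (t3), one $\End(P_j)$ has dimension $4$ and the others have dimension $2$ or $3$. So there are at least two simple modules. The algebras in (t3) are $R^{\La_0}(2\delta)$. They are tame by \cite{AP16a} in type $D^{(2)}_{\ell+1}$, and by \cite{AIP15} in type $A^{(1)}_1$ for every value of the parameter.

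Finally, apply Lemma \ref{lem:levi} in type $D^{(2)}_{\ell+1}$ at the extremal weight $\La_0-2\alpha_0-\alpha_1$, with $J=\{1,\dots,\ell\}$. It exhibits the algebra (t1) of type $B_\ell$ as an idempotent truncation of $R^{\La_0}(2\delta)$. So (t1) is not wild. It is representation-infinite by Subsection 5.2.

\subsection{The shape 1B}
Put $X=\tw{1^{(2)}\cdots p^{(2)}}$ and $U=F_q^{(2)}X$. Then $\End(X)=C\{\chi,2\}$, with quadratic factor $g$, and
$$
\End(U)=\End(X)\{g(u^{c'}),2\}.
$$
By Lemma \ref{lem:gr}, the algebra is wild unless $c'=2$, $\ch\k\ne2$ and $g(0)$ generates the radical of $\End(X)$. The last condition says that $m=2$ and the stem is cyclic. Assume all this. Normalize $d_q=1$, so that $\defect(\mu)=4r$. Then $\End(U)=\k[y,y']/(yy',y^{4r}-y'^{2r})$, with $\deg y=2$ and $\deg y'=4$.

Let $p\ge2$. The chain $1,\dots,p$ over $\tw{\pi q^{(2)}}$ has base $\k[x]/(x^{2r})$ and end polynomials $u+x$ and $u-x$. So its algebra is $L(2r,\dots,2r)$, with projective modules $P_j=F_jY_j$. By \eqref{eq:full}, the indecomposable projective modules are $P_1,\dots,P_p$ and $U$.

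We have $E_jU=0$ for $j<p$, and $E_pU\cong Y_p$. Hence $\Hom(U,P_j)=0$ for $j<p$, and $\Hom(U,P_p)$ is free of rank one over $\End(Y_p)=\k[x]/(x^{2r})$, where $\deg x=4$. Let $\sigma$ be a homogeneous generator, and let $\tau$ be one in the opposite direction. Then $y\sigma=\tau y=0$ for degree reasons. By the trace form, $\tau\sigma$ is nonzero and has degree $4$.

The element $\tau\sigma$ is killed by $f_{p-1}$, because $\Hom(U,P_{p-1})=0$. So it is a nonzero multiple of $f_p$, and its square is nonzero. Therefore $\sigma\tau\ne0$. Since $\sigma\tau$ is killed by $y$, it is a multiple of $y'$. This is the presentation of $L(2r,\dots,2r,4r)$.

For $p=1$, the algebra is the truncation to $P_2\oplus U$ of the algebra for $p=2$ with the same $C$ and $\chi$. This follows from Lemma \ref{lem:levi} applied to $\tw{1^{(2)}}$. We have proved (b3).

\smallskip
This settles all shapes. Note that every algebra listed in part (2) of MAIN THEOREM is indecomposable and has at least two simple modules.

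\section{Proof of the second part--weights below a shape}

We first check (t5). Let $\gamma$ be the shape in question. It is of type O or 2C, and its basic algebra $B$ is the algebra of a chain with $f_0=x_1$, $f_1=x_1-x_2^a$ and $f_2=x_2$, where $j=j_2$. By Lemmas \ref{lem:levi} and \ref{lem:cut}, $R^\La(\beta)$ is Morita equivalent to $B[u]/(u^2-x_2)$. This is the algebra of a chain with $f_0=x_1$, $f_1=x_1-u^{2a}$ and $f_2=u^2$. So it is $SD_{2a}$, which is tame by Lemma \ref{lem:sd}.

It remains to prove (2)(d) when $\beta$ is not a shape. We use induction on the height of $\beta$. For the rest of the section, $\mu=\La-\beta$ is dominant, $R_\mu$ is not wild, and MAIN THEOREM holds for all dominant weights above $\mu$. By Lemma \ref{lem:descent} and (K3), $R_\kappa$ is then non-wild and indecomposable for every weight $\kappa>\mu$.

\subsection{Proper steps}

\begin{proposition}\label{prop:step}
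Let $\nu\to\nu-\alpha_t$ be a proper step with $\nu-\alpha_t\ge\mu$ and $\dim V(\La)_\nu\ge2$. Then the following hold.
\begin{itemize}
\item[(i)] $\nu_t=2$, $\nu+\alpha_t$ is not a weight, and $\chi_t(0)\ne0$ in $R_\nu$.
\item[(ii)] $R_\nu$ is Morita equivalent to a Brauer tree algebra with two edges. If $a\ge1$ is its exceptional multiplicity, then $\defect(\nu)=2ad_t$.
\item[(iii)] $R_{\nu-\alpha_t}$ is representation-infinite.
\end{itemize}
\end{proposition}
\begin{proof}
Write $E=E_t$ and $F=F_t$.

\smallskip
\emph{Step 1: $\nu+\alpha_t$ is not a weight.} Suppose that it is, and let $\lambda$ be the top of the $\alpha_t$-string through $\nu$. Lemmas \ref{lem:levi} and \ref{lem:gr} force $\lambda=\nu+\alpha_t$ and $\lambda_t=4$. If $R_\lambda$ had two simple modules, then applying $F^{(2)}$ would give a vertex with two loops and another arrow. So $R_\lambda$ has a unique indecomposable projective module $P$. Put $r=\dim\End(P)$ and $U=F^{(2)}P$. By Lemma \ref{lem:gr},
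$$
D:=\End(U)=\k[y,y']/(yy',\,y^{4r}-y'^{2r}).
$$

The module $FP$ is indecomposable, and its head is the only simple $R_\nu$-module not killed by $E$. Since $R_\nu$ is indecomposable and not local, $FP$ has another composition factor $M$. Then $EM=0$ and $EFM\cong M^{\oplus2}$. By (K5), there is a unique simple module $M_0$ with $EM_0=M$, and $[FM:M_0]=2$.

Let $P_M$ and $P_{M_0}$ be the projective covers, and put $H=\Hom(U,P_{M_0})$. Then $H\ne0$, because $FFP=U^{\oplus2}$ has the composition factor $M_0$. By (K5), $FP_M$ is the direct sum of $P_{M_0}$ and copies of $U$. Since $E^{(2)}P_M=0$, we have
$$
\dim\Hom(U,FP_M)=3\dim\Hom(P,EP_M)\in3r\mathbb Z .
$$
As $\dim D=6r$, it follows that $3r$ divides $\dim H$.

Let $A=\End(U\oplus P_{M_0})$, and let $\zeta$ be the sum of all dots of color $t$, which is central. It acts on $U$ as $y$. The module $FM$ gives a two-dimensional $A$-module supported at the second vertex, on which $\zeta$ acts nontrivially. So $\zeta e_2$ is a loop. By Lemma \ref{lem:sep}, it is the only loop at $2$, there are single arrows $\sigma:1\to2$ and $\tau:2\to1$, and there is at most one loop at $1$. We choose the arrows to be homogeneous.

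Hence $H=D\sigma$. By the trace form, $H\cong D\sigma\tau$. Moreover, $\sigma\tau$ is one of two generators of $D$. So it is a multiple of $y$, or of $y'+\epsilon y^2$ for some $\epsilon\in\k$. Now $\dim Dy=4r$ and $\dim Dy'=2r$ are not divisible by $3r$. Thus $\sigma\tau$ is a multiple of $y'+\epsilon y^2$ with $\epsilon\ne0$.

It follows that $\zeta e_1=y$ is the loop at $1$, and that $\zeta\sigma\tau\ne0$. For degree reasons, $\zeta\sigma,\zeta\tau\notin\Rad^3A$, and $y^2$ and $\sigma\tau$ are independent modulo $\Rad^3A$. So $A$ is wild by Lemma \ref{lem:two}(iii), a contradiction.

\smallskip
\emph{Step 2.} Let $B$ be the basic algebra of $R_\nu$. By Lemma \ref{lem:levi}, $A=B[x]/(\chi_t(x))$ is Morita equivalent to a truncation of $R_{\nu-\alpha_t}$. It has a quotient $\bar B\otimes\k[x]/(x^{\nu_t})$, where $\bar B$ is $B/\Rad^2B$ with its loops factored out. By Lemma \ref{lem:sep}, $A$ is representation-infinite, which is (iii). The same lemma shows that $A$ has the quiver of Lemma \ref{lem:two}, with $\zeta=x$. Lemma \ref{lem:two}(i) gives $\nu_t=2$.

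Each $A_i=e_iAe_i$ is generated by $x$ and $q_i$, and it is free over $B_i=e_iBe_i$ on $1,x$. By the trace form, $q_i\ne0$. By Lemma \ref{lem:two}(ii), we may assume that $A_2$ is generated by $x$.

Put $\omega=-\chi_t(0)$. The linear coefficient of $\chi_t$ has the degree of $x$, so it vanishes on $e_2$. Hence $\omega e_2=x^2e_2$ generates $B_2\ne\k$, and in particular $\omega\ne0$. Up to a scalar, $q_2=\omega^ne_2$ for some $n\ge1$. Then $\deg q_1\ge2\deg x$, so the linear coefficient also vanishes on $e_1$, and $\omega=x^2$.

Suppose that $A_1$ is generated by $x$. Then $n=1$ by Lemma \ref{lem:two}(i). So $B$ has no loops, and $B\cong L(1,a,1)$ with $\omega^a$ in the socle.

Suppose that $A_1$ needs two generators. Then $x^2e_1\in\Rad^3A$ by Lemma \ref{lem:two}(iii), so $\omega e_1=0$ for degree reasons. Hence $q_1\sigma=\sigma q_2=0$, and $B\cong L(1,1,a)$ with $a=n$ and $\omega^a$ in the socle.

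In both cases $2\defect(\nu)=a\deg\omega=4ad_t$.
\end{proof}

\subsection{End of the proof}
Suppose that $\dim V(\La)_\mu\ge2$ and that $\beta$ is not a shape. We show that $\beta$ is as in (t5).

By Proposition \ref{prop:shapes}, $\beta$ dominates a shape. That shape is not wild, so it is listed and has multiplicity at least two. Apply Proposition \ref{prop:step} to the last step of a descent from it to $\mu$. We obtain a dominant weight $\mu'=\La-\gamma>\mu$ whose algebra is a Brauer tree algebra with two edges. Let $a$ be the exceptional multiplicity, and put $d=\defect(\mu')/a$.

By induction, $\gamma$ is a shape O, 2C, 3C or X3 with $r=1$. Subsection 5.1 shows the following. The number $d$ is the least $d_i$ on the core, and it divides every $d_i$ on the core. On the indecomposable projective $R_{\mu'}$-modules, all dots vanish except the two dots of the chain.

Put $\rho=\beta-\gamma$. By Lemma \ref{lem:descent}, $\mu=\mu'-\rho$ is a weight of $V(\mu')$. We make three observations.

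\smallskip
(A) \emph{If $\kappa\in W\mu'$ and $\kappa\to\kappa-\alpha_i\ge\mu$ is a proper step, then $\kappa-\alpha_i=\mu$.} Otherwise, continue the descent to $\mu$. By Proposition \ref{prop:step}(iii), its last step starts at a representation-infinite algebra. This contradicts Proposition \ref{prop:step}(ii).

Consequently, no dominant weight of $V(\mu')$ lies strictly between $\mu$ and $\mu'$. So all weights of $V(\mu')$ above $\mu$ lie in $W\mu'$. Call $t$ a \emph{last letter} if $\mu+\alpha_t$ is a weight of $V(\mu')$. By Proposition \ref{prop:step}, every last letter satisfies
\begin{equation}\label{eq:last}
\mu_t=0,\qquad 2d_t=d,\qquad \chi_t(0)\ne0\ \text{ in } R_{\mu+\alpha_t}.
\end{equation}

(B) \emph{If $\kappa\in W\mu'$, $\kappa_i=1$ and $d\nmid d_i$, then $\kappa+\alpha_i$ is not a weight and $\chi_i=u$ in $R_\kappa$.} Indeed, $R_\kappa$ is a Brauer tree algebra with two edges and exceptional multiplicity $a$. So the endomorphism algebras of its indecomposable projective modules live in degrees divisible by $2d$. If $\kappa+\alpha_i$ were a weight, Lemma \ref{lem:levi} applied at the top of the $\alpha_i$-string would give a nonzero element of degree $2d_i$. The constant term of $\chi_i$ also has degree $2d_i$, so it vanishes.

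\smallskip
(C) \emph{Two last letters are never joined by an edge.} Suppose that $t$ and $t'$ are joined. By \eqref{eq:last}, $c_{tt'}=c_{t't}=:c$. The weight $\kappa=\mu+\alpha_t+c\alpha_{t'}$ lies in $W\mu'$ and has $\kappa_{t'}=c$. So $c=1$ by (A), and then $\kappa_t=\kappa_{t'}=1$. By (B) and \eqref{eq:chi}, $\chi_t=u^2$ at $\mu+\alpha_t$. This contradicts \eqref{eq:last}.

\smallskip
We now apply Section 4 to $\rho$, with $\mu'$ in the role of $\La$. In a tree, two kinds of elements give dominant weights of $V(\mu')$:
\begin{itemize}
\item the path from $\infty$ to a vertex $i$ with $c_{ii^-}\ge2$;
\item the path from $\infty$ to a vertex $i$ with $c_{i^-i}\ge3$, plus $\alpha_{i^-}$.
\end{itemize}
By (A), $\rho$ properly dominates neither of these, and it properly dominates no shape. So if $\rho$ is a shape, it is O, or it is one of 2D, 2C, 3D, 3C, V, E and X3 with the smallest labels and $r=1$. By Section 5, each of these has two removable letters joined by an edge, contrary to (C). So $\rho$ is as in Proposition \ref{prop:shapes}. Its graph has an edge with $c_{ii^-}\ge2$, or else it contains a path as in Proposition \ref{prop:shapes}(b). Hence $\rho$ itself is of one of the two kinds.

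Suppose that $\rho$ is of the second kind and not of the first. Then $t=i^-$ is a last letter, and \eqref{eq:last} gives $c_{ti}=3$, so $d_i=3d/2$. Observation (B) applies to the first step at $t$ and to the step at $i$, so both of these dots vanish. Hence $\chi_t=u\cdot u^3/u^2=u^2$ at $\mu+\alpha_t$, contrary to \eqref{eq:last}.

Thus $\rho=\alpha_{t_1}+\dots+\alpha_{t_l}$ is a path, and $t=t_l$ is a last letter. By \eqref{eq:last}, either $l=1$ and $\mu'_t=2$, or
$$
l\ge2,\qquad \mu'_{t_1}=1,\qquad \mu'_{t_2}=\dots=\mu'_{t_l}=0,\qquad c_{tt_{l-1}}=2 .
$$
Note that a vertex outside $\supp\gamma$ which is joined to $\supp\gamma$ has $\mu'_i>0$.

We claim that $t\notin\supp\gamma$. Suppose otherwise. Since $d_t=d/2$, the vertex $t$ lies on the stem. If $t=s$, then its neighbors $j$ in the core have total coefficient $2$ and $c_{tj}\ge2$. This gives $\mu'_t\ge3$, which is false. So $t\ne s$, and the dots of $t$ and of its neighbors in $\supp\gamma$ all vanish.

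By \eqref{eq:last}, we must then have $l\ge2$. Since $\mu'_t=0$ and $c_{tt_{l-1}}=2$, the vertex $t_{l-1}$ is not in $\supp\gamma$. Hence $l=2$, and $t$ is the only neighbor of $t_1$ in $\Gamma(\gamma)$. So the dot of color $t_1$ vanishes too, and $\chi_t(0)=0$. This contradiction proves the claim.

Going back along the path, we see that no $t_i$ lies in $\supp\gamma$, and that only $t_1$ is joined to $\Gamma(\gamma)$. By Lemma \ref{lem:levi} and \eqref{eq:chi}, $\chi_t(0)$ is a scalar multiple of a monomial in the dots of $R_{\mu'}$. It is nonzero and has degree $2d$, while every nonzero dot has degree at least $2d$. So it is a single dot.

Therefore $t_1$ has a single neighbor $j$ in $\Gamma(\gamma)$, this neighbor is a core vertex with $k_j=1$ and $d_j=d$, and $c_{jt_1}=c_{t_1t_2}=\dots=c_{t_{l-1}t_l}=1$. This is case (t5), and the proof of MAIN THEOREM is complete. \qed

\section{Affine type C revisited}

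We number the vertices of $C^{(1)}_\ell$ as in \cite{AHSW}, so that $\alpha_0$ and $\alpha_\ell$ are long. The \emph{mirror image} of a case is its image under $i\mapsto\ell-i$.

\begin{corollary}\label{cor:C}
In type $C^{(1)}_\ell$ and level at least two, let $\beta\ne0$ and let $\La-\beta$ be a dominant weight. The non-wild algebras $R^\La(\beta)$ are those listed in \cite[MAIN THEOREM]{AHSW}, together with the following tame algebras and their mirror images, which occur for $\ch\k\ne2$.
\begin{itemize}
\item[(i)] $\beta=2\alpha_0$ and $m_0=4$.
\item[(ii)] $\beta=2\alpha_0+3\alpha_1+2\alpha_2+\alpha_3$, with $\ell\ge4$, $m_0=1$ and $m_1=m_2=m_3=0$.
\end{itemize}
The algebra in (ii) is also tame for $\La=\La_0$.
\end{corollary}
\begin{proof}
Suppose first that $\beta$ dominates no shape. Case (b) of Proposition \ref{prop:shapes} cannot occur. So by \eqref{eq:dom}, each branch of $\Gamma(\beta)$ at $\infty$ is, up to mirror image, $\alpha_i$, or $\alpha_0+\alpha_1$, or a tapering path. The first two give truncated polynomial rings.

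A tapering path gives the cohomology ring of a partial flag variety, with a square root adjoined if the path runs from $0$ to $1$. By Lemmas \ref{lem:drozd} and \ref{lem:gr}, the only non-wild cases are $H^*(\Gr(2,4);\k)$ with $\ch\k\ne2$, and $\k[x,y]/(x^2+xy+y^2,x^3)$ with $\ch\k\ne3$. Adjoining a square root of $y$ to the latter gives a wild algebra. If there are several branches, then a non-wild algebra has exactly two, each giving $\k[x]/(x^2)$.

We obtain (i), together with the following entries of \cite{AHSW}: (f1), the local cases of (f2) and (f3), (t10)--(t14) and (t16)--(t19).

The listed shapes that fit into the Dynkin diagram are O, 2C, 1C, 1D, 1B, X2 and V. The shape O gives the entries (f2)--(f4) and (t3)--(t9) of \cite{AHSW}. The shape 2C gives their (f5) and (f6), 1C gives their (t1) and (t2), 1D gives their (t15), and 1B gives their (t20) and (t21). The shape X2 gives (ii). The shape V, and 1C with a nonempty stem, occur only in level one with $\ell=2$ and $\beta=\delta$. Our case (t5) does not occur.
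\end{proof}

Both additions can be seen directly. The algebra in (i) is a cyclotomic nilHecke algebra, isomorphic to the tame algebra (t19) of \cite{AHSW}. In (ii), Lemma \ref{lem:levi} at the extremal weight $\La-2\alpha_0-2\alpha_1$ gives an idempotent truncation isomorphic to $R^{2\La_2}(\alpha_1+2\alpha_2+\alpha_3)$ of type $A_3$. This is the tame algebra (t15) of \cite{AHSW}. The truncation is a Morita equivalence, because both algebras have two simple modules. In the notation of \cite{AP16b}, the level one case of (ii) is $R^{\La_0}(2\delta-\varpi_4)$, which is thus wild only in characteristic $2$.

\begin{thebibliography}{ASW23}
\bibitem[Ar17]{Ar17} S. Ariki, Representation type for block algebras of Hecke algebras of classical type. \emph{Adv. Math.} 317 (2017).
\bibitem[AHSW]{AHSW} S. Ariki, B. Hudak, L. Song and Q. Wang, Representation type of higher level cyclotomic quiver Hecke algebras in affine type C. arXiv:2402.09940. (Our comparisons refer to the arXiv text.)
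\bibitem[AIP15]{AIP15} S. Ariki, K. Iijima and E. Park, Representation type of finite quiver Hecke algebras of type $A^{(1)}_\ell$ for arbitrary parameters. \emph{Int. Math. Res. Not.} (2015).
\bibitem[AP14]{AP14} S. Ariki and E. Park, Representation type of finite quiver Hecke algebras of type $A^{(2)}_{2\ell}$. \emph{J. Algebra} 397 (2014).
\bibitem[AP16a]{AP16a} S. Ariki and E. Park, Representation type of finite quiver Hecke algebras of type $D^{(2)}_{\ell+1}$. \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem[AP16b]{AP16b} S. Ariki and E. Park, Representation type of finite quiver Hecke algebras of type $C^{(1)}_\ell$. \emph{Osaka J. Math.} 53 (2016).
\bibitem[ASW23]{ASW23} S. Ariki, L. Song and Q. Wang, Representation type of cyclotomic quiver Hecke algebras of type $A^{(1)}_\ell$. \emph{Adv. Math.} 434 (2023).
\bibitem[BZ90]{BZ90} A. Berenstein and A. Zelevinsky, When is the multiplicity of a weight equal to 1? \emph{Funct. Anal. Appl.} 24 (1990).
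\bibitem[CR08]{CR08} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification. \emph{Ann. of Math.} 167 (2008).
\bibitem[CH24]{CH24} C. Chung and B. Hudak, Representation type of level 1 KLR algebras $R^{\La_k}(\beta)$ in type $C$. \emph{Osaka J. Math.} 61 (2024).
\bibitem[CB95]{CB95} W. Crawley-Boevey, Tameness of biserial algebras. \emph{Arch. Math.} 65 (1995).
\bibitem[CB01]{CB01} W. Crawley-Boevey, Geometry of the moment map for representations of quivers. \emph{Compos. Math.} 126 (2001).
\bibitem[DS85]{DS85} P. Dowbor and A. Skowro\'nski, On Galois coverings of tame algebras. \emph{Arch. Math.} 44 (1985).
\bibitem[D72]{D72} Yu. A. Drozd, Representations of commutative algebras. \emph{Funct. Anal. Appl.} 6 (1972).
\bibitem[D80]{D80} Yu. A. Drozd, Tame and wild matrix problems. In \emph{Lecture Notes in Math.} 832, Springer, 1980.
\bibitem[E90]{E90} K. Erdmann, \emph{Blocks of tame representation type and related algebras}. Lecture Notes in Math. 1428, Springer, 1990.
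\bibitem[EN02]{EN02} K. Erdmann and D. K. Nakano, Representation type of Hecke algebras of type $A$. \emph{Trans. Amer. Math. Soc.} 354 (2002).
\bibitem[GR79]{GR79} P. Gabriel and C. Riedtmann, Group representations without groups. \emph{Comment. Math. Helv.} 54 (1979).
\bibitem[H02]{H02} Y. Han, Wild two-point algebras. \emph{J. Algebra} 247 (2002).
\bibitem[HS24]{HS24} J. Hu and L. Shi, Graded dimensions and monomial bases for the cyclotomic quiver Hecke algebras. \emph{Commun. Contemp. Math.} (2024).
\bibitem[HK01]{HK01} R. S. Huerfano and M. Khovanov, A category for the adjoint representation. \emph{J. Algebra} 246 (2001).
\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed. Cambridge University Press, 1990.
\bibitem[KK12]{KK12} S.-J. Kang and M. Kashiwara, Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras. \emph{Invent. Math.} 190 (2012).
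\bibitem[Ka12]{Ka12} M. Kashiwara, Biadjointness in cyclotomic Khovanov--Lauda--Rouquier algebras. \emph{Publ. Res. Inst. Math. Sci.} 48 (2012).
\bibitem[KL09]{KL09} M. Khovanov and A. D. Lauda, A diagrammatic approach to categorification of quantum groups I, II. \emph{Represent. Theory} 13 (2009); \emph{Trans. Amer. Math. Soc.} 363 (2011).
\bibitem[KM19]{KM19} A. Kleshchev and R. Muth, Affine zigzag algebras and imaginary strata for KLR algebras. \emph{Trans. Amer. Math. Soc.} 371 (2019).
\bibitem[Kr97]{Kr97} H. Krause, Stable equivalence preserves representation type. \emph{Comment. Math. Helv.} 72 (1997).
\bibitem[Lin]{Lin} H. Lin, Representation type of cyclotomic quiver Hecke algebras of type $C^{(1)}_\ell$. arXiv:2310.12327.
\bibitem[P91]{P91} J. A. de la Pe\~na, On the dimension of the module-varieties of tame and wild algebras. \emph{Comm. Algebra} 19 (1991).
\bibitem[Ri89]{Ri89} J. Rickard, Derived categories and stable equivalence. \emph{J. Pure Appl. Algebra} 61 (1989).
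\bibitem[Rin75]{Rin75} C. M. Ringel, The representation type of local algebras. In \emph{Lecture Notes in Math.} 488, Springer, 1975.
\bibitem[Ro08]{Ro08} R. Rouquier, 2-Kac--Moody algebras. arXiv:0812.5023.
\bibitem[Sc18]{Sc18} S. Schroll, Brauer graph algebras. In \emph{Homological methods, representation theory, and cluster algebras}, Springer, 2018.
\bibitem[SVV17]{SVV17} P. Shan, M. Varagnolo and E. Vasserot, On the center of quiver Hecke algebras. \emph{Duke Math. J.} 166 (2017).
\bibitem[St98]{St98} J. R. Stembridge, The partial order of dominant weights. \emph{Adv. Math.} 136 (1998).
\end{thebibliography}
\end{document}
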